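# A gluing proof of the Neuttiens–Sauer theorem on mixed-order boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neuttiens and Sauer proved $L^p$ well-posedness for time-periodic mixed-order equations on a half-space under general boundary conditions. We give a short proof of their main theorem in full generality. We continue the solution across the boundary by the solution of a model equation with the same Cauchy data. The glued function solves an explicit whole-space equation, in which the bad terms cancel by antisymmetry. The remaining terms are bounded by the Marcinkiewicz theorem.

## 1. Introduction

**Known results.** The $L^p$ theory of general elliptic boundary value problems is due to Agmon, Douglis and Nirenberg [ADN]. Arkeryd [Ar] treated it by factorizing the symbol, and Kyed and Sauer [KS] adapted his method to time-periodic parabolic problems. Boundary problems governed by a Newton polygon were studied by Denk and Volevich [DV1, DV2], and related trace spaces by Denk, Saal and Seiler [DSS].

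Neuttiens and Sauer introduced the complemented boundary matrix in [NS0], for $p=2$ and special polygons. The general theorem is the main result of [NS], Theorem 5.13 there. To my knowledge, theirs is the only proof. It uses:

- an abstract theory of trace tuples and support-preserving operators, together with the Paley–Wiener theorem (§2 and §5.1 of [NS]);
- Newton polygon scales, a bounded $H^\infty$-calculus, complex interpolation and reiteration (§3.4 and §4.3);
- a trace theorem, proved with maximal regularity for Poisson semigroups and with vector-valued extension and density theorems (§5.2).

**What is new.** The proof below uses none of these ingredients and no result of [NS]. It needs only the Marcinkiewicz multiplier theorem, the trace description of real interpolation spaces, and constant-coefficient ODEs. The first two are also used in [NS].

The new step is Proposition 3, which solves the homogeneous equation by one explicit formula and estimates it by one inequality between weights. There are two by-products. The ellipticity of the factors $P^\pm$, assumed in [NS], is not needed. The trace theorem of [NS] becomes a corollary of a few lines. We do not revisit the applications in §6 of [NS].

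**Borrowed ideas.** The jump formula is used as in the Calderón–Seeley method [Se]. Expressing a boundary value through the normal derivative of an extension is known as Volevich's trick [Vo]. The antisymmetric expression in (8) is the classical Bezoutian of two polynomials. The model symbol $\Omega$ and the deduction of part (ii) from part (i) are as in [NS].

## 2. The theorem

Fix $1<p<\infty$, $n\ge2$, and a time circle $\mathbb T$ of length $2\pi/\tau_0$. Put
$$G'=\mathbb T\times\mathbb R^{n-1},\qquad G=G'\times\mathbb R,\qquad G_+=G'\times(0,\infty).$$
The last variable is $x$, we write $\partial=\partial_x$, and $1_\pm$ is the indicator of $\{\pm x>0\}$. The dual variables are $\eta=(\tau,\xi)=(\zeta,\xi_n)$ with $\zeta=(\tau,\xi')$, and $z=\mathrm i\xi_n$. As in [NS], all distributions have mean zero in time, so only frequencies $|\tau|\ge\tau_0$ occur.

### Symbols

A *symbol* is a smooth function on $\{|\tau|>\tau_0/2\}$ whose derivatives of all orders are polynomially bounded on $\{|\tau|\ge\tau_0\}$. We use the same letter for its Fourier multiplier on tempered distributions.

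A symbol is *tangential* if it depends only on $\zeta$. A *cut-off* is a compactly supported tangential symbol. A distribution annihilated by every cut-off is zero.

A *polynomial* is a symbol $A=\sum a_k(\zeta)z^k$ with tangential symbols $a_k$. It acts as $\sum a_k\partial^k$, and hence also acts on restrictions to $G_+$.

For a function $w\ge0$, write
$$a\prec w\quad\text{if}\quad |\eta^\alpha\partial_\eta^\alpha a|\lesssim w\ \text{ for all }\alpha\in\{0,1\}^{n+1}.$$
Write $a\asymp w$ if in addition $|a|\gtrsim w$. By the product and quotient rules, these relations can be multiplied, and $a\asymp w>0$ implies $1/a\asymp1/w$.

### Spaces

An *order function* is a finite real linear combination $\rho=\sigma o_\infty+\sum_k r_ko_{y_k}$ of basis elements $o_y$, where $0\le y_k<\infty$. Its weight is
$$W_\rho=\langle\tau\rangle^\sigma\prod_k\big(\langle\tau\rangle^{y_k}+\langle\xi\rangle\big)^{r_k},\qquad \langle\cdot\rangle=(1+|\cdot|^2)^{1/2}.$$
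Let $W'_\rho$ be the same expression with $\xi'$ in place of $\xi$. Each such weight $w$ satisfies $w\asymp w$. In the language of [NS], $a\prec W_\rho$ corresponds to "$\rho$ is a strong upper order function for $a$", and $a\asymp W_\rho$ to "$a$ is strongly $\mathcal N$-elliptic".

Set
$$H^\rho(G)=W_\rho^{-1}L^p(G),\qquad H^\rho(G')=(W'_\rho)^{-1}L^p(G').$$
Let $\overline H^\rho$ be the space of restrictions of $H^\rho(G)$ to $G_+$, with the quotient norm. The weights used in [NS] are $\asymp W_\rho$, so by (M) below they define the same spaces.

Call $\kappa$ *integral of degree $m$* if
$$\kappa=\sigma o_\infty+o_{y_0}+\dots+o_{y_{m-1}},\qquad \sigma\ge0,\quad 0\le y_0\le\dots\le y_{m-1}<\infty. \tag{1}$$
These order functions correspond to Newton polygons whose vertices have integer abscissae, which is the setting of the trace spaces in [NS]. For $0\le j\le m$, the shift $\kappa^{(j)}$ is obtained by deleting $o_{y_0},\dots,o_{y_{j-1}}$. As in §5.3 of [NS], the trace space is
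$$\mathcal T=\prod_{j=0}^{m-1}(X_{j+1},X_j)_{1-1/p,\,p},\qquad X_j=H^{\kappa^{(j)}}(G').$$
We write $\gamma u=(\partial^ju|_{x=0})_{0\le j<m}$.

### Hypotheses

Let $\mu,\nu$ be integral of degrees $N,M$. Put $\kappa=\mu+\nu$ and $m=N+M$. We assume $m\ge1$, since otherwise there is no boundary problem.

**(H1)** $P\asymp W_\mu$ is a polynomial of degree $N$. It factors as $P=P^+P^-$, where $P^\pm$ are polynomials of degrees $N_\pm$ with nowhere vanishing leading coefficients. The zeros of $P^+$ lie in $\operatorname{Re}z<0$, and those of $P^-$ lie in $\operatorname{Re}z>0$.

Let $\mathfrak B$ be an $N_+\times m$ matrix of tangential symbols. The boundary condition is $\mathfrak B\gamma u=g$. Write $P^+=\sum_l c_lz^l$ and define
$$(\mathfrak Cb)_i=\sum_{l=0}^{N_+}c_l\,b_{i+l}\quad(0\le i<m-N_+),\qquad \mathfrak A=\begin{pmatrix}\mathfrak B\\ \mathfrak C\end{pmatrix}.$$
This is the *complemented boundary matrix*. Its rows and columns are numbered $0,\dots,m-1$.

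**(H2)** The determinant $\det\mathfrak A$ vanishes nowhere, and there are order functions $s_{i,e}$ such that
$$\mathfrak A_{ij}\prec W'_{\kappa^{(j+e)}-s_{i,e}}\qquad(0\le i,j<m,\ \ e=0,1).$$

Put
$$Y_i=\big(H^{s_{i,1}}(G'),H^{s_{i,0}}(G')\big)_{1-1/p,\,p},\qquad \mathcal G=\prod_{i<N_+}Y_i,\qquad \mathcal H=\prod_{i\ge N_+}Y_i.$$

For $f\in\overline H^\nu$ with extension $F\in H^\nu(G)$, let
$$h_f=\big((P^-)^{-1}F\big)\big|_{G_+}=\big(P^+P^{-1}F\big)\big|_{G_+},\qquad \Gamma f=(\partial^ih_f|_{x=0})_{0\le i<m-N_+}.$$
Section 4 shows that these boundary values exist and do not depend on $F$.

The *compatibility space* $\mathsf{Comp}$ consists of the pairs $(f,g)\in\overline H^\nu\times\mathcal G$ for which
$$\mathfrak Ab=(g,\Gamma f)\quad\text{has a solution } b=b(f,g)\in\mathcal T.$$
The solution is unique, because $\chi\mathfrak A^{-1}$ is a matrix of symbols for every cut-off $\chi$. The norm on $\mathsf{Comp}$ is $\|f\|_{\overline H^\nu}+\|b(f,g)\|_{\mathcal T}$.

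> **Theorem.** Assume (H1) and (H2).
>
> (i) The map $Su=(Pu,\mathfrak B\gamma u)$ is an isomorphism $\overline H^{\mu+\nu}\to\mathsf{Comp}$.
>
> (ii) Suppose also that $d=\sum_i(\kappa^{(i+e)}-s_{i,e})$ is the same for $e=0,1$, and that $\det\mathfrak A\asymp W'_d$. Then $\mathsf{Comp}=\overline H^\nu\times\mathcal G$ with equivalent norms.

Theorem 5.13 of [NS] is the special case in which, in addition:

- $P^\pm\asymp W_{\mu_\pm}$ with $\mu=\mu_++\mu_-$;
- $s_{N_++i,e}=(\mu_-+\nu)^{(i+e)}$;
- the last $M$ columns of $\mathfrak B$ vanish.

## 3. Three standard facts

**(M) Multipliers.** *If $a\prec1$, then $a$ is bounded on $L^p(G)$, with norm controlled by the constant in $a\prec1$. The same holds on $G'$.*

This is the Marcinkiewicz theorem [St, Ch. IV, §6], applied after cutting off $|\tau|<\tau_0$ smoothly, and restricted to discrete $\tau$ by de Leeuw's theorem [EG, Appendix B]. Consequently, $a\prec W_\rho$ maps $H^{\rho+\rho'}$ boundedly to $H^{\rho'}$. This map is an isomorphism if $a\asymp W_\rho$.

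**(T) Real interpolation** [BL, §3.12]. *If $X\hookrightarrow Y$ are Banach spaces, then*
$$(Y,X)_{1-1/p,\,p}=\{v(0): v\in L^p(\mathbb R_+;X),\ v'\in L^p(\mathbb R_+;Y)\},$$
*and the norm is equivalent to the infimum of $\|v\|_{L^p(X)}+\|v'\|_{L^p(Y)}$.*

We recall why this is only Hardy's inequality. The interpolation norm of $b$ is $\|K(t)/t\|_{L^p(dt)}$, where $K(t)=\inf_a(\|b-a\|_Y+t\|a\|_X)$. Given $v$, take $a=v(t)$. Given $b$, take a step function $a(t)$ of near-minimizers and put $v(t)=t^{-1}\int_0^ta$. Then $\|v(t)-b\|_Y\lesssim K(t)$ and $v'=(a-v)/t$.

**(O) ODEs.** *Let $A$ be a polynomial with nowhere vanishing leading coefficient and all zeros in $\pm\operatorname{Re}z<0$. A solution of $A(\zeta,\partial)\phi=0$ with Cauchy data smooth in $\zeta$ is smooth in $(\zeta,x)$. It decays exponentially with all derivatives as $x\to\pm\infty$, locally uniformly in $\zeta$.*

This follows from $e^{xC}=\frac1{2\pi\mathrm i}\oint e^{xz}(z-C)^{-1}dz$ for the companion matrix $C(\zeta)$. We need no uniformity as $|\zeta|\to\infty$.

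## 4. Preliminaries

Write $\kappa$ as in (1), and set
$$W=W_\kappa,\qquad \lambda_j=\langle\tau\rangle^{y_j}+\langle\xi'\rangle,\qquad w_j=\langle\tau\rangle^\sigma\lambda_j\cdots\lambda_{m-1},\qquad w_m=\langle\tau\rangle^\sigma.$$
Then $X_j=w_j^{-1}L^p(G')$ and $X_0\subset\dots\subset X_m\subset L^p(G')$. We have
$$w_j|z|^j\le W,\qquad\qquad w_kw_l\le w_j\,w_{k+l-j}\quad(k\le j\le l). \tag{2}$$
The first inequality holds factor by factor. The second says that $\lambda_k\cdots\lambda_{j-1}\le\lambda_{k+l-j}\cdots\lambda_{l-1}$. This holds because both sides have $j-k$ factors and $\lambda_0\le\dots\le\lambda_{m-1}$.

**Boundary values.** Since $w_jz^j\prec W$, every $U\in H^\kappa(G)$ satisfies $\partial^jU\in L^p(\mathbb R;X_j)$ for $0\le j\le m$. In particular, $U$ is a $C^{m-1}$ function of $x$ with values in $L^p(G')$. Applying (T) to $v=\partial^jU$ shows that
$$\gamma:\overline H^\kappa\to\mathcal T\quad\text{is bounded.} \tag{3}$$

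**Jumps.** Let $\delta$ be the Dirac mass at $x=0$, and let $A=\sum_{l\le m}a_lz^l$ be a polynomial. For $u\in W^{m,p}(\mathbb R_\pm;L^p(G'))$, iterating $\partial(1_\pm u)=1_\pm\partial u\pm u(0)\otimes\delta$ gives
$$A(1_\pm u)=1_\pm Au\pm J_A\gamma u,\qquad J_Ab:=\sum_{0\le j<l\le m}a_lz^{l-j-1}(b_j\otimes\delta). \tag{4}$$

**Lemma 1.** *If a polynomial $A=\sum_{k\le m}a_kz^k$ satisfies $A\prec W$, then $a_k\prec w_k$ for all $k$.*

*Proof.* Let $R=\lambda_{\min(k,m-1)}$. For $|\xi_n|\le R$ we have $W\lesssim R^kw_k$. All norms on the polynomials of degree at most $m$ are equivalent, so rescaling gives
$$|a_k|R^k\lesssim\max_{|\xi_n|\le R}|A|\lesssim R^kw_k.$$
The same argument applies to $\zeta^\alpha\partial_\zeta^\alpha A$ for $\alpha\in\{0,1\}^n$. ∎

**Lemma 2.** *If $H$ is a tempered distribution on $G$ and $P^-H=0$ on $G_+$, then $H=0$ on $G_+$.*

*Proof.* Let $\widehat H(\zeta,x)$ be the tangential Fourier transform, and let $\varphi(\zeta,x)$ be a test function supported in $x>0$. Solve the ODE $P^-(\zeta,-\partial)\psi=\varphi$ with $\psi=0$ for $x\le0$. Its characteristic roots have negative real part. By (O), $\psi$ is a Schwartz function, and it is supported in $x\ge\varepsilon$ for some $\varepsilon>0$. Hence $\langle\widehat H,\varphi\rangle=\langle P^-(\zeta,\partial)\widehat H,\psi\rangle=0$. ∎

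By Lemma 2, $h_f$ does not depend on the extension $F$. If $U\in H^\kappa(G)$ extends $u$, then $PU$ extends $Pu$, so $h_{Pu}=P^+u$. Differentiating at $x=0$ gives
$$\Gamma(Pu)=\mathfrak C\gamma u\qquad(u\in\overline H^\kappa). \tag{5}$$
Every $f\in\overline H^\nu$ has the form $Pu$, with $u=(P^{-1}F)|_{G_+}$. So $\Gamma f$ is always defined.

## 5. The gluing argument

**Proposition 3.** *Assume (H1). For every $b\in\mathcal T$ with $\mathfrak Cb=0$ there is $u\in\overline H^\kappa$, depending linearly on $b$, such that*
$$P^+u=0,\qquad \gamma u=b,\qquad \|u\|_{\overline H^\kappa}\lesssim\|b\|_{\mathcal T}.$$

*Proof.* The model polynomial
$$\Omega=\langle\tau\rangle^\sigma\prod_{j<m}(\lambda_j-z)$$
satisfies $\Omega\asymp W$, and its zeros are positive. Let $\Omega_\nu$ be the analogous polynomial for $\nu$, and put $Q=\Omega_\nu P$. Then $Q\asymp W$ is a polynomial of degree $m$ divisible by $P^+$. Define
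$$\Phi=\Omega J_Qb-QJ_\Omega b,\qquad U=(Q\Omega)^{-1}\Phi,\qquad u=U|_{G_+}. \tag{6}$$

*Step 1: $U$ consists of two ODE solutions glued at $x=0$.* Fix a cut-off $\chi$. Let $u_+$ and $u_-$ solve the Cauchy problems
$$P^+u_+=0,\quad \partial^ju_+(0)=\chi b_j\ \ (j<N_+);\qquad\quad \Omega u_-=0,\quad \partial^ju_-(0)=\chi b_j\ \ (j<m).$$
Explicitly, $u_\pm(x)=\sum_j\chi\phi_j^\pm(\cdot,x)\,b_j$, where the $\phi_j^\pm(\zeta,x)$ are the scalar solutions with unit Cauchy data. By (O) and (M), $u_\pm$ is smooth with values in $L^p(G')$, and it decays exponentially with all derivatives as $x\to\pm\infty$.

Both $\gamma u_+$ and $\chi b$ lie in the kernel of $\mathfrak C$. Since $c_{N_+}$ vanishes nowhere, an element of this kernel is determined recursively by its first $N_+$ entries. Hence $\gamma u_+=\chi b=\gamma u_-$.

As $Qu_+=0$ and $\Omega u_-=0$, formula (4) gives
$$Q(1_+u_+)=\chi J_Qb,\qquad \Omega(1_-u_-)=-\chi J_\Omega b.$$
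Therefore $Q\Omega(1_+u_++1_-u_-)=\chi\Phi$, that is,
$$\chi U=1_+u_++1_-u_-. \tag{7}$$

*Step 2: the estimate.* Write $\Omega=\sum\omega_kz^k$ and $Q=\sum q_kz^k$, and put $\beta_{kl}=\omega_kq_l-q_k\omega_l$. By Lemma 1, $\beta_{kl}\prec w_kw_l$. Expanding (6) gives
$$\Phi=\sum_{k}\ \sum_{j<l}\beta_{kl}\,z^{k+l-j-1}(b_j\otimes\delta)=\sum_{k\le j<l}\beta_{kl}\,z^{k+l-j-1}(b_j\otimes\delta). \tag{8}$$
The second equality holds because, for fixed $j$, the terms with $k,l>j$ cancel by $\beta_{kl}=-\beta_{lk}$.

By (T), we can write $b_j=v_j(0)$ in such a way that
$$F_j=1_+w_jv_j\qquad\text{and}\qquad \widetilde F_j=1_+w_{j+1}\partial v_j$$
have $L^p(G)$ norms $\lesssim\|b\|_{\mathcal T}$. Since $b_j\otimes\delta=\partial(1_+v_j)-1_+\partial v_j$, we obtain
$$\Phi=\sum_{k\le j<l}\left(\frac{\beta_{kl}\,z^{k+l-j}}{w_j}\,F_j-\frac{\beta_{kl}\,z^{k+l-j-1}}{w_{j+1}}\,\widetilde F_j\right).$$
Each multiplier here has the form $\beta_{kl}z^{k+l-i}/w_i$ with $k\le i\le l$. By (2),
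$$\frac{\beta_{kl}\,z^{k+l-i}}{w_i}\ \prec\ \frac{w_kw_l}{w_i}\,|z|^{k+l-i}\ \le\ w_{k+l-i}\,|z|^{k+l-i}\ \le\ W.$$
Since $W/(Q\Omega)\prec1/W$, (M) gives $\|WU\|_{L^p(G)}\lesssim\|b\|_{\mathcal T}$. Thus $u\in\overline H^\kappa$, with the required bound.

Finally, (7) shows that $\chi P^+u=0$ and $\chi\gamma u=\chi b$ for every cut-off $\chi$. Hence $P^+u=0$ and $\gamma u=b$. ∎

## 6. Proof of the theorem

By (H2), for $e=0,1$ the matrix
$$\mathfrak A_e=\operatorname{diag}(W'_{s_{i,e}})\ \mathfrak A\ \operatorname{diag}(w_{j+e})^{-1}$$
has entries $\prec1$. By (M), $\mathfrak A$ is bounded from $\prod_jX_{j+e}$ to $\prod_iH^{s_{i,e}}(G')$. Interpolating between $e=1$ and $e=0$ shows that
$$\mathfrak A:\mathcal T\to\mathcal G\times\mathcal H\quad\text{is bounded.} \tag{9}$$

**Part (i).**

*Boundedness.* Let $u\in\overline H^\kappa$. By (5), $\mathfrak A\gamma u=(\mathfrak B\gamma u,\Gamma Pu)$. Together with (3) and (9), this shows that $Su\in\mathsf{Comp}$, that $b(Su)=\gamma u$, and that $S$ is bounded.

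*Injectivity.* If $Su=0$, then $Pu=0$ and $\gamma u=b(0,0)=0$. By (4), $P(1_+u)=0$ on $G$. Since $1/P$ is a symbol, $u=0$.

*Surjectivity and the inverse bound.* Let $(f,g)\in\mathsf{Comp}$ and $b=b(f,g)$. Choose an extension $F$ of $f$ with $\|F\|_{H^\nu}\le2\|f\|_{\overline H^\nu}$, and put $v=(P^{-1}F)|_{G_+}$. By (M) and (5),
$$Pv=f,\qquad \|v\|_{\overline H^\kappa}\lesssim\|f\|_{\overline H^\nu},\qquad \mathfrak C\gamma v=\Gamma f. \tag{10}$$
Thus $\mathfrak C(b-\gamma v)=0$. Proposition 3 gives $u_0$ with $P^+u_0=0$ and $\gamma u_0=b-\gamma v$. Then $u=v+u_0$ satisfies
$$Pu=f,\qquad \mathfrak B\gamma u=\mathfrak Bb=g,\qquad \|u\|_{\overline H^\kappa}\lesssim\|f\|_{\overline H^\nu}+\|b\|_{\mathcal T}.$$

**Part (ii).** Now $\det\mathfrak A_e=\det\mathfrak A/W'_d\asymp1$. By Cramer's rule, $\mathfrak A_e^{-1}$ has entries $\prec1$. The argument for (9) then shows that $\mathfrak A^{-1}:\mathcal G\times\mathcal H\to\mathcal T$ is bounded.

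The construction of $v$ in (10) works for every $f\in\overline H^\nu$. With (3) and (9), it gives $\|\Gamma f\|_{\mathcal H}\lesssim\|f\|_{\overline H^\nu}$. Hence every pair $(f,g)\in\overline H^\nu\times\mathcal G$ lies in $\mathsf{Comp}$, and
$$\|g\|_{\mathcal G}\lesssim\|b(f,g)\|_{\mathcal T}\lesssim\|f\|_{\overline H^\nu}+\|g\|_{\mathcal G}.$$
This is the asserted equivalence of norms. ∎

## 7. The trace theorem as a by-product

The following is Theorem 5.8 of [NS]. It was not used above.

**Corollary.** *Let $\kappa$ be integral of degree $m\ge1$. Then $\gamma:\overline H^\kappa\to\mathcal T$ is bounded and has a bounded linear right inverse. Its kernel consists of the restrictions of those $U\in H^\kappa(G)$ that are supported in $x\ge0$.*

*Proof.* Boundedness is (3). For the right inverse, apply Proposition 3 with $\nu=0$, $P=P^+=\Omega(\zeta,-z)$ and $P^-=1$. In this case $\mathfrak C$ has no rows, so every $b\in\mathcal T$ is allowed.

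If $\gamma u=0$, then (4) gives $\Omega(1_+u)=1_+\Omega u\in L^p(G)$. Hence $1_+u\in H^\kappa(G)$, with norm $\lesssim\|u\|_{\overline H^\kappa}$. Conversely, every $U\in H^\kappa(G)$ is $C^{m-1}$ in $x$, so $\gamma U=0$ if $U$ vanishes for $x<0$. ∎

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959), 623–727.

[Ar] L. Arkeryd, *On the $L^p$ estimates for elliptic boundary problems*, Math. Scand. 19 (1966), 59–76.

[BL] J. Bergh, J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[DSS] R. Denk, J. Saal, J. Seiler, *Inhomogeneous symbols, the Newton polygon, and maximal $L^p$-regularity*, Russ. J. Math. Phys. 15 (2008), 171–191.

[DV1] R. Denk, L. Volevich, *Parameter-elliptic boundary value problems connected with the Newton polygon*, Differential Integral Equations 15 (2002), 289–326.

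[DV2] R. Denk, L. Volevich, *Parabolic boundary value problems connected with Newton's polygon and some problems of crystallization*, J. Evol. Equ. 8 (2008), 523–556.

[EG] R. E. Edwards, G. I. Gaudry, *Littlewood–Paley and Multiplier Theory*, Springer, 1977.

[KS] M. Kyed, J. Sauer, *On time-periodic solutions to parabolic boundary value problems of Agmon–Douglis–Nirenberg type*, arXiv:1705.07230.

[NS0] G. Neuttiens, J. Sauer, *The time-periodic Cahn–Hilliard–Gurtin system on the half space as a mixed-order system with general boundary conditions*, arXiv:2512.23582.

[NS] G. Neuttiens, J. Sauer, *From whole-space theory to boundary value problems for mixed-order PDEs*, arXiv:2608.12250.

[Se] R. T. Seeley, *Singular integrals and boundary value problems*, Amer. J. Math. 88 (1966), 781–809.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

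[Vo] L. R. Volevich, *Solubility of boundary value problems for general elliptic systems*, Mat. Sb. 68(110) (1965), 373–416.
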